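\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\PP{\mathbb P}\def\R{\mathbb R}\def\N{\mathbb N}
\def\a{\alpha}\def\z{\zeta}\def\s{\sigma}\def\th{\theta}
\def\ve{\varepsilon}\def\pd{\partial}
\def\cT{\mathcal T}\def\cS{\mathcal S}\def\cL{\mathcal L}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cH{\mathcal H}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\<{\langle}\def\>{\rangle}

\begin{document}
\begin{center}
\LARGE\textbf{The regularization threshold for subcritical and critical Hastings--Levitov aggregation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how much regularization the aggregation model ALE$(\a,\eta)$ needs in order to follow the disk solution of its Loewner--Kufarev equation. Let $c$ be the particle capacity, $\s$ the regularization parameter and $\z=\a+\eta$. For every $\z\le1$ we prove the disk limit when $\s\ge c^{1/2}\log^{13}(1/c)$, and Gaussian fluctuations when $\s\ge c^{1/4}\log^7(1/c)$. Both exponents are new in the critical case $\z=1$, which contains HL$(1)$ and the continuum Eden model. We show that neither exponent can be improved when $\z\ne0$. For ALE$(0,\eta)$ with $\eta<1$, and for regularized HL$(\a)$ with $0\le\a\le1/2$, we remove the logarithm and obtain the disk limit under the sharp condition $\s/\sqrt c\to\infty$.
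\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Regularized Hastings--Levitov aggregation}
A compact cluster in the plane can be described by the conformal map $\Phi$ from $D_0=\{|z|>1\}$ onto its complement. In the models of Hastings and Levitov \cite{HL}, a particle is attached by composing $\Phi$ with a map close to the identity, and the cluster influences its own growth through $|\Phi'|$. In the aggregate Loewner evolution ALE$(\a,\eta)$ of Sola, Turner and Viklund \cite{STV}, the capacity of a new particle is proportional to $|\Phi'|^{-\a}$ and its arrival rate to $|\Phi'|^{-\eta}$. The derivative is evaluated at radius $e^\s$.

A particle of capacity $c$ has diameter of order $\sqrt c$, so $\s/\sqrt c$ is the number of particle widths over which the feedback is averaged. Norris, Silvestri and Turner \cite{NST} proved that, for $\a+\eta\le1$, the cluster grows like a deterministic disk if this number exceeds a suitable power of $1/c$. The question addressed here is how large it has to be.

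\subsection{Statement of results}
The model and the assumptions on particles are those of \cite{NST}. A basic particle is a non-empty set $P\subseteq D_0$ whose union with the closed unit disk is compact and simply connected. It has capacity $c$ if there is a conformal isomorphism $F:D_0\to D_0\setminus P$ with $F(z)/z\to e^c$ at $\infty$. Fix basic particles $P^{(c)}$ of each capacity $c>0$, increasing in $c$, whose maps $F_c$ extend continuously to $\{|z|\ge1\}$, and which satisfy, for some $\Lambda<\infty$,
$$
\sup\{|z-1|:z\in P^{(c)}\}\le\Lambda\sup\{|z|-1:z\in P^{(c)}\}.
$$
Put $F_{c,\th}(z)=e^{i\th}F_c(e^{-i\th}z)$. The ALE$(\a,\eta)$ process $(\Phi_t)_{t\ge0}$ starts from the identity. It jumps from $\phi$ to $\phi\circ F_{c(\th,\phi),\th}$ at rate $\lambda(\th,\phi)d\th/2\pi$, where
$$
c(\th,\phi)=c|\phi'(e^{\s+i\th})|^{-\a},\qquad
\lambda(\th,\phi)=c^{-1}|\phi'(e^{\s+i\th})|^{-\eta}.
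$$
We take $\s\in(0,1]$ and write
$$
\z=\a+\eta,\qquad \ell=\log(1/c),\qquad \cT_t=\log\Phi_t'(\infty),\qquad\hat\Phi_t=e^{-\cT_t}\Phi_t.
$$
The jump rate stays bounded while $\cT_t$ does, and we set $\cT_t=\infty$ after any explosion. Let $\tau_t$ solve $\dot\tau_t=e^{-\z\tau_t}$ with $\tau_0=0$. Thus $\tau_t=\z^{-1}\log(1+\z t)$ for $\z\ne0$. The solution exists up to $t_\z=1/|\z|$ if $\z<0$, and up to $t_\z=\infty$ otherwise.

The first result improves \cite[Theorem 1.1]{NST}. Set $\kappa(y)=1$ if $\z<1$, and $\kappa(y)=1+(\s+y^2)^{-1/4}$ if $\z=1$.

\begin{theorem}\label{DISK}
Let $\z\le1$, $T<t_\z$ and $n\in\N$. One can find $C=C(\a,\eta,\Lambda,T,n)<\infty$ such that, if $c\le1/C$ and $\s\ge\sqrt c\,\ell^{13}$, then the following hold with probability at least $1-c^n$, for all $t\le T$ and all $|z|=e^y$ with $y\ge\sqrt c\,\ell^{13}$:
\begin{align*}
|\cT_t-\tau_t|&\le C\big(\ell\sqrt c+\ell^{13}c/\s^2\big),\\
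|\hat\Phi_t(z)-z|&\le C\big(\ell^7\sqrt c\,\kappa(y)+\ell^{13}c/\s^2\big),\\
|\hat\Phi_t'(z)-1|&\le C\ell^6\sqrt c/(y\wedge\s).
\end{align*}
\end{theorem}

The second result extends the range of \cite[Theorem 1.3]{NST}. Let $\cH$ be the space of holomorphic functions on $D_0$ bounded at $\infty$, with uniform convergence on each set $\{|z|\ge r\}$, $r>1$. Take independent Brownian motions $B$ (real) and $B(k)$, $k\ge0$ (complex, with standard real and imaginary parts). Solve, starting from $0$,
\begin{align*}
d\Gamma_t(k)&=\sqrt2e^{-(\a+\eta/2)\tau_t}dB_t(k)-(1+(1-\z)k)\Gamma_t(k)\,d\tau_t,\\
d\Gamma_t^{\rm cap}&=e^{-(\a+\eta/2)\tau_t}dB_t-\z\Gamma_t^{\rm cap}\,d\tau_t,
\end{align*}
and put $\hat\Gamma_t(z)=\sum_{k\ge0}\Gamma_t(k)z^{-k}$.

\begin{theorem}\label{FLUCT}
Let $\z\le1$ and $T<t_\z$. If $c\to0$ and $\s\to0$ with $\s\ge c^{1/4}\ell^7$, then $c^{-1/2}(\hat\Phi_t-{\rm id},\cT_t-\tau_t)_{t\le T}$ converges in law to $(\hat\Gamma_t,\Gamma_t^{\rm cap})_{t\le T}$ in $D([0,T],\cH\times\R)$.
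\end{theorem}

The third result shows that an error of order $c/\s^2$ is really present.

\begin{theorem}\label{LOWER}
Let $\z\le1$ with $\z\ne0$, let $T\in(0,t_\z)$ and $n\in\N$. There is a $\delta>0$ such that, if $c\to0$ with $\s\ge c^n$ and $\s/c^{1/4}\to0$, then
$$
\PP\Big(\sup_{t\le T}|\cT_t-\tau_t|\le\delta\min\{1,c/\s^2\}\Big)\to0.
$$
\end{theorem}

So the exponents $1/2$ and $1/4$ in Theorems \ref{DISK} and \ref{FLUCT} are optimal for $\z\ne0$. Say that \emph{the disk limit holds} along a sequence $(c,\s)$ with $c\to0$ if, for all $T<t_\z$ and $r>1$,
$$
\sup_{t\le T}\Big(|\cT_t-\tau_t|+\sup_{|z|\ge r}|\hat\Phi_t(z)-z|\Big)\to0\quad\text{in probability}.
$$
The last result locates the threshold exactly for two families of parameters.

\begin{theorem}\label{SHARP}
Assume one of the following:
$$
\text{\rm(a)}\ \ 0\le\a\le1\text{ and }0\le\z\le1/2;\qquad\qquad
\text{\rm(b)}\ \ \a=0\text{ and }\eta<1.
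$$
Then the disk limit holds whenever $\s/\sqrt c\to\infty$. If $\z\ne0$ and $\s\ge c^n$ for some fixed $n$, this condition is also necessary.
\end{theorem}

\subsection{Commentary and related work}
For HL$(0)$, the disk limit is due to Norris and Turner \cite{NT} and the fluctuation limit to Silvestri \cite{Sil}. Johansson Viklund, Sola and Turner \cite{JST} treated HL$(\a)$ with $\s\gg\ell^{-1/2}$. The closest earlier results are in \cite{NST0}, for $\a=0$, and \cite{NST}. Their lower bounds on $\s$ compare with ours as follows, where $\epsilon>0$ is arbitrary.
\begin{center}
\begin{tabular}{l|ccc}
&\cite{NST0,NST}, $\z<1$&\cite{NST0,NST}, $\z=1$&here, $\z\le1$\\\hline
disk limit&$c^{1/2-\epsilon}$&$c^{1/5-\epsilon}$&$c^{1/2}\ell^{13}$\\
fluctuations&$c^{1/4-\epsilon}$&$c^{1/6-\epsilon}$&$c^{1/4}\ell^7$
\end{tabular}
\end{center}
The table and all numbered references concern the arXiv version of \cite{NST}. As we recall it, the journal version relaxes the two critical exponents to $1/3$ and $1/5$. We have not been able to check this, but our results go beyond those values too. It was suggested in \cite{NST0} that, at criticality, the attachment density might cease to be nearly uniform around $\s=c^{1/3}$. The third estimate of Theorem \ref{DISK} shows that it does not.

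We take from \cite{NST} the linearization about the disk, the interpolation formula and the single-particle estimates. The new step at $\z=1$ is to keep the quadratic term. Heuristically, the height of the interface obeys a KPZ equation with viscosity $\s$ and noise of strength $\sqrt c$, whose non-linearity is no longer a small perturbation once $\s\ll c^{2/5}$. We use the convexity of this non-linearity to bound the slope. The argument compares mean velocities of an optimal path over dyadic time intervals. It is a stochastic-control version of the idea behind the logarithmic velocity bounds of Khanin, Khmelev and Sobolevskii \cite{KKS}.

Theorem \ref{SHARP} is proved without showing that $|\hat\Phi_t'|$ is uniformly close to $1$. We show instead that two classical quantities, a Hardy norm of $\Phi_t$ and an area integral of a power of $|\Phi_t'|$, give Lyapunov functions. The computations are variants of the Hardy--Stein identity.

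The natural complete statement would be that, for all $\z\le1$ with $\z\ne0$, the threshold is exactly $\s/\sqrt c\to\infty$. Outside cases (a) and (b), in particular for HL$(\a)$ with $1/2<\a\le1$, we fall short of this by the factor $\ell^{13}$, and we do not know whether that statement is true. Also, Theorem \ref{LOWER} excludes only the growth law $\tau_t$. Whether clusters with $\s=O(\sqrt c)$ are round with some other radius remains open.

\subsection{Structure of the paper}
Section \ref{LOG} fixes coordinates. Section \ref{EST} estimates the terms of the interpolation formula, and Section \ref{HJ} contains the slope bound. Theorems \ref{DISK}--\ref{SHARP} are proved in Sections \ref{BULK}--\ref{THR}, in that order. The Appendix records the estimates on particles, univalent maps and multipliers used along the way. Constants $C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on $\a,\eta,\Lambda,T,n$. We always assume that $c$ is small enough in terms of these.

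\section{Logarithmic coordinates}\label{LOG}
Write $z=e^\xi$ with $\xi=y+ix$ and $y>0$. The symbol $\fint$ denotes the mean over a period $2\pi$. For $f$ periodic in $x$, set
$$
\<f\>_y=\fint f(y+ix)dx,\qquad\|f\|_y=\sup_x|f(y+ix)|.
$$
Let $P_y$ be convolution in $x$ with the kernel $y/\pi(r^2+y^2)$ on $\R$. If $f$ is harmonic and bounded as $y\to\infty$, then $P_\s f=f(\cdot+\s)$ and $\|f\|_y$ is non-increasing in $y$. For smooth periodic functions of $x$ and $y\ge0$,
\begin{equation}\label{KER}
\pd_yP_yf(x)=\int_\R k_y(r)(f(x+r)-f(x))dr,\qquad k_y(r)=\frac{r^2-y^2}{\pi(r^2+y^2)^2},
\end{equation}
with a principal value at $y=0$. Note that $|k_y|\le k_0$. Define
$$
S(\xi)=\frac{e^\xi+1}{e^\xi-1}=1+2\sum_{k\ge1}e^{-k\xi},\qquad d(\xi)=|1-e^{-\xi}|,
$$
and write $S_\th=S(\cdot-i\th)$, $d_\th=d(\cdot-i\th)$ and $\cS f=\fint S_\th f(\th)d\th$. We have
\begin{equation}\label{SB}
|S|\le2/d,\qquad\re S=(1-e^{-2y})/d^2,\qquad|S'|\le\re S/y.
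\end{equation}
For real $f$, the function $\cS f$ is holomorphic, is real at $\infty$ and has real part $P_yf(x)$. For $y\le1$ and $f\ge0$,
\begin{equation}\label{DINT}
\fint f(\th)d_\th(\xi)^{-2}d\th\le CP_yf(x)/y,\qquad\fint d_\th(\xi)^{-1}d\th\le C\log(2/y).
\end{equation}

To a state $\phi$, with $\cT=\log\phi'(\infty)$, we attach the functions
$$
G(\xi)=\log\phi(e^\xi),\qquad w(\xi)=\log|\phi'(e^\xi)|-\cT,\qquad m(\th)=e^{-\z w_\s(\th)},
$$
where $w_\s(\th)=w(\s+i\th)$ and $G(\xi)-\xi\to\cT$ as $y\to\infty$. The function $w$ is harmonic with $\<w\>_y=0$, so $\bar m:=\fint m\ge1$. Moreover $c(\th,\phi)\lambda(\th,\phi)=e^{-\z\cT}m(\th)$. Hence $\cL\cT=e^{-\z\cT}\bar m$, where $\cL$ is the generator of the process.

A particle acts by $\xi\mapsto\xi+\chi_c(\xi-i\th)$, where $\chi_c(\xi)=\log(F_c(e^\xi)/e^\xi)$ has non-negative real part. Under a Loewner--Kufarev flow $\dot G=XG'$, the function $w$ evolves by
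\begin{equation}\label{DX}
\dot w=\cD_Xw:=\re X\,\pd_yw+\im X\,\pd_xw+\re(X'+X-X(\infty)).
\end{equation}

\begin{lemma}\label{JUMP}
Let $\tilde w$ correspond to $\phi\circ F_{c,\th}$ and put $\chi=\chi_c(\cdot-i\th)$. For $C\sqrt c\le y\le1$,
$$
|\tilde w-w|\le Cc/(yd_\th),\qquad|\tilde w-w-\cD_\chi w|\le Cc^2/(yd_\th)^2.
$$
\end{lemma}
\begin{proof}
The chain rule gives $\tilde w=w(\xi+\chi)+\re(\chi-c+\log(1+\chi'))$. Apply Taylor's formula, using \eqref{P1}, \eqref{D2} and $\re\chi\ge0$.
\end{proof}

\section{The interpolation formula and its terms}\label{EST}
Until the end of Section \ref{FL} we assume that $\z\le1$ and $\ve:=\sqrt c/\s\le\ell^{-13}$.

\subsection{The formula}
We use $s=\tau_t\in[0,\tau_T]$ as time and define $\psi_s$ by $\Phi_t(e^\xi)=\exp(\xi+s+\psi_s(\xi))$, with $\psi_s(\infty)=\cT_t-\tau_t$. Set $c_s=ce^{-\a s}$ and
$$
W_s(\th)=\re\psi_s(\s+i\th)+\log|1+\psi_s'(\s+i\th)|.
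$$
Between jumps, $\pd_s\psi_s=-1$. At rate $\lambda_s(\th)d\th/2\pi$, where $\lambda_s=c_s^{-1}e^{-\eta W_{s-}}$, the function $\psi$ jumps by
$$
H_s(\th,\xi)=\chi+\psi_{s-}(\xi+\chi)-\psi_{s-}(\xi),\qquad\chi=\chi_{c(\th)}(\xi-i\th),\quad c(\th)=c_se^{-\a W_{s-}(\th)}.
$$
Put
$$
y_0=\tfrac12\sqrt c\,\ell^{13},\qquad b(y)=\ell^6\sqrt c/y,\qquad b=b(\s)=\ell^6\ve,
$$
and introduce the stopping time
$$
s_*=\tau_T\wedge\inf\{s:\|\psi_s\|_\s>b\text{ or }\|\psi_s'\|_y>b(y)\text{ for some }y\in[y_0,\s]\}.
$$
Before $s_*$ we have $|W|\le Cb$, so $c(\th)=c_s(1+O(b))$ and $\lambda_s=c_s^{-1}(1+O(b))$. By \eqref{D1} and \eqref{P1}, we also have
\begin{gather}
|\psi'|\le C,\qquad|\psi''|\le C/y,\qquad|H_s(\th,\cdot)|\le Cc/d_\th\qquad\text{for }y\ge y_0/2,\label{H1}\\
H_s(\th,\cdot)=c_sS_\th+O(bc/d_\th)\qquad\text{for }y\ge\s.\label{H2}
\end{gather}

Let $L$ be the Fourier multiplier in $x$ with symbol $q(k)=|k|(1-\z e^{-\s|k|})$. For holomorphic $f$ bounded at $\infty$, we have $Lf=-f'+\z P_\s f'$. Put $E_s=e^{-s(L+\z P_\s)}$. Define $N_s$ by writing the drift of $\psi$ as
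$$
-1+\fint H_s(\th,\cdot)\lambda_s(\th)d\th=-(L+\z P_\s)\psi_{s-}+N_s.
$$
Let $\tilde\mu(d\th,ds)$ be the compensated jump measure. Variation of constants in each Fourier mode gives, for $s\le s_*$,
\begin{equation}\label{INT}
\psi_s=M_s+A_s,\quad M_s=\int_{(0,s]}\!\int E_{s-u}H_u(\th,\cdot)\tilde\mu(d\th,du),\quad A_s=\int_0^sE_{s-u}N_udu.
\end{equation}

\subsection{Estimates for the martingale term}
\begin{lemma}\label{MART}
With probability at least $1-c^n$, for all $s\le s_*$,
$$
\|M_s'\|_y\le C\ell\sqrt c/y\quad(y_0\le y\le\s),\qquad\|M_s\|_y\le C(\ell\sqrt c\,\kappa(y)+b^2)\quad(\s\le y\le1).
$$
\end{lemma}
\begin{proof}
Set $H_u=0$ for $u>s_*$. For fixed $s$ and $\xi$, both $M_s(\xi)$ and $M'_s(\xi)$ are terminal values of martingales. By Freedman's inequality \cite{Fr} in its continuous-time form, a real martingale starting from $0$, with jumps at most $j$ and predictable bracket at most $v$, exceeds $r$ with probability at most $\exp(-r^2/(2v+2jr))$. It is therefore $O(\sqrt{v\ell}+j\ell)$ outside an event of probability smaller than any prescribed power of $c$.

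By \eqref{H1}, Cauchy's estimate and \eqref{DINT},
$$
\fint|H_u(\th,\xi)|^2d\th\le Cc^2/y,\qquad\fint|H_u'(\th,\xi)|^2d\th\le Cc^2/y^3.
$$
Use Lemma \ref{OP} and Minkowski's inequality. For $y\in[y_0,\s]$, the bracket for $M_s'(\xi)$ is at most
$$
\frac{Cc}y\int_0^{\tau_T}\min\Big\{\frac1{y^2},\frac1{u^2}+\frac1{\s u}\Big\}du\le\frac{Cc\ell}{y^2},
$$
and the jumps are at most $Cc/y^2$. For $y\in[\s,1]$, split $H_u$ as in \eqref{H2} and apply Parseval's identity to the main term. The bracket for $M_s(\xi)$ is then at most
$$
Cc\sum_{k\ge0}\frac{e^{-2ky}}{1+q(k)}+\frac{Cb^2c}\s\le Cc\ell\kappa(y)^2+Cb^2\ve^2,
$$
by \eqref{QS}, and the jumps are at most $Cc/\s$. This gives the stated bounds at each point. A union bound gives them on a grid of mesh $c^{n+4}$ in $(s,y,x)$.

The jump rate is at most $C/c$. So, outside an event of probability $O(c^{n+2})$, there are at most $C/c$ jumps and no two lie in the same time cell. Then $M_s$ and $M_s'$ are $Cy_0^{-3}$-Lipschitz on $\{y\ge y_0\}$, which extends the bounds to all $\xi$. If $s'$ is the grid time preceding $s$, then $M_s-E_{s-s'}M_{s'}$ consists of at most one jump and a compensator term obeying the same bound as a jump. This extends the bounds to all $s$.
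\end{proof}

\subsection{Estimates for the drift term}
\begin{lemma}\label{DRIFT}
Before $s_*$, we have $\|N\|_{y_0/2}\le C\ell$, and $\|N\|_y\le C\ell b(y)^2$ for $y\in[y_0,\s]$. If $\z=1$, then also
\begin{equation}\label{KPZ}
\big\|\re N-\tfrac12(\im\psi')^2\big\|_\s\le Cb\big(\ve+\|\psi\|_\s+\s\|\psi''\|_\s\big).
\end{equation}
\end{lemma}
\begin{proof}
The first bound follows from \eqref{H1} and \eqref{DINT}. Let $y\in[y_0,\s]$. By \eqref{H1}, $H=(1+\psi')\chi+O(c^2/(yd_\th^2))$. The function $e_c=\chi_c-cS$ has mean zero in $x$. By \eqref{P1} and \eqref{P2},
$$
\big|\lambda_s(\th)e_{c(\th)}-c_s^{-1}e_{c_s}\big|\le Cb\sqrt c/d^2.
$$
Hence the drift equals $(1+\psi')X-1+O(c/y^2+b\sqrt c/y)$, where
$$
X=\cS(e^{-\z W})=1-\z P_\s\big(\psi+\log(1+\psi')\big)+\cS(e^{-\z W}-1+\z W).
$$
The last term is $O(\ell b^2)$ by \eqref{DINT}. The second bound now follows from
$$
N=\psi'(X-1)+\big(X-1+\z P_\s(\psi+\psi')\big)+O(c/y^2+b\sqrt c/y).
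$$

Take $\z=1$ and $y=\s$. Write $\gamma=\psi'(\s+i\cdot)$, $a=\re\gamma$ and $D=\s\|\psi''\|_\s$. We have $W=a+O(\|\psi\|_\s+b^2)$ and $\ell b^2\le\ve$. So the last two displays give
$$
\re N=\re\big(-\gamma P_\s\gamma+\tfrac12(P_\s\gamma)^2\big)+\tfrac12P_\s(a^2)+O(b\ve+b\|\psi\|_\s).
$$
Here $|P_\s\gamma-\gamma|\le D$ and
$$
|P_\s(a^2)-a^2|\le2bD+\int_\R\frac{\s}{\pi r^2}\min\{4b^2,D^2r^2/\s^2\}dr\le CbD.
$$
Since $a^2-\re(\gamma^2)=(\im\gamma)^2$, we obtain \eqref{KPZ}.
\end{proof}

\section{A Hamilton--Jacobi estimate}\label{HJ}
Let $\z=1$. By \eqref{KER}, $-L$ generates a symmetric L\'evy process $Z$, with jump density $k_0-k_\s\ge0$. The constant in the next lemma is absolute. In particular it does not depend on $\s$.

\begin{lemma}\label{SLOPE}
Let $h$ be continuous on $[0,s_0]\times\R$, periodic and smooth in $x$, and piecewise $C^1$ in time, with bounded derivatives. Suppose that
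$$
\pd_sh=-Lh+\tfrac12(\pd_xh)^2+f,\qquad h(0,\cdot)=0.
$$
Then $\sup_x|h(s,x)|\le\int_0^s\sup_x|f(u,x)|du$. If $|f|\le\delta^2$, then
$$
|h(s,x+r)-h(s,x)|\le C\delta|r|\big(1+\log_+(\delta s/|r|)\big).
$$
\end{lemma}
\begin{proof}
At a spatial maximum, $\pd_xh=0$ and $Lh\ge0$. At a minimum, $\pd_xh=0$ and $Lh\le0$. This proves the first claim, and hence the second for $|r|\ge\delta s$.

Fix $(s,x)$ and solve
$$
Y_u=x+\int_0^uV_{u'}du'+Z_u,\qquad V_u=\pd_xh(s-u,Y_u).
$$
Let $\varphi$ be a deterministic piecewise linear path and let $U\in(0,s]$. By Dynkin's formula,
$$
\E h(s-U,Y_U+\varphi_U)-h(s,x+\varphi_0)=\E\int_0^U\big((V_u+\dot\varphi_u)\pd_xh-\tfrac12(\pd_xh)^2-f\big)du,
$$
where $\pd_xh$ and $f$ are evaluated at $(s-u,Y_u+\varphi_u)$. The integrand is at most $\frac12(V_u+\dot\varphi_u)^2+\delta^2$. For $\varphi=0$ it is at least $\frac12V_u^2-\delta^2$. If $\varphi_U=0$ or $U=s$, subtraction gives
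\begin{equation}\label{VAR}
h(s,x)-h(s,x+\varphi_0)\le\int_0^U\big(\dot\varphi_u\E V_u+\tfrac12\dot\varphi_u^2\big)du+2\delta^2U.
\end{equation}

Write $v(U)=U^{-1}\int_0^U\E V_udu$. The choice $U=s$, $\varphi_u=\pm2\delta u$ gives $|v(s)|\le2\delta$. The choice $\varphi_u=\pm2\delta\min\{u,U-u\}$ gives $|v(U/2)-v(U)|\le2\delta$. Hence $|v(2^{-j}s)|\le2\delta(j+1)$ for all $j\ge0$.

For $0<|r|<\delta s$, choose $j$ so that $U=2^{-j}s$ lies in $(|r|/2\delta,|r|/\delta]$, and take $\varphi_u=r(1-u/U)$. Then \eqref{VAR} gives $h(s,x)-h(s,x+r)\le(2j+5)\delta|r|$. Exchange $x$ and $x+r$ to finish.
\end{proof}

\section{Bulk scaling limit}\label{BULK}
\begin{proof}[Proof of Theorem \ref{DISK}]
Work on the event of Lemma \ref{MART}, and let $s\le s_*$ and $y\in[y_0,\s]$. By Lemmas \ref{DRIFT} and \ref{OP},
\begin{equation}\label{AB}
\|A_s\|_\s\le C\ell b^2=C\ell^{13}c/\s^2,\qquad\text{so}\qquad\|\psi_s\|_\s\le C\ell\ve.
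\end{equation}
Let $K$ denote $\pd_x$ if $\z<1$, and $L$ if $\z=1$. Then $\|KE_uN\|_y\le C\ell b(y)^2/u$. For $u\le c^2$ we use instead Cauchy's estimate, which gives $\|KE_uN\|_y\le C\ell/y$. Integrating in $u$, we find $\|KA_s\|_y\le C\ell^2b(y)^2\le C\ell\sqrt c/y$. With Lemma \ref{MART}, this gives
\begin{equation}\label{KB}
\|K\psi_s\|_y\le C\ell\sqrt c/y.
\end{equation}
We claim that
\begin{equation}\label{CLOSE}
\|\psi_s'\|_y\le C\ell^{11/2}\sqrt c/y.
\end{equation}
For $\z<1$ this follows from \eqref{KB}.

Suppose that $\z=1$. By \eqref{KB} at $y=\s/2$ and Lemma \ref{OP}, $\s\|\psi_s''\|_\s\le C\ell\ve$. Put $h(s,x)=\re A_s(\s+ix)$. Then $\pd_xh=-\im\psi_s'+O(\ell\ve)$ by Lemma \ref{MART}. So \eqref{KPZ} shows that, on $[0,s_*]$,
$$
\pd_sh=-Lh+\tfrac12(\pd_xh)^2-P_\s h+O(b\ell\ve).
$$
We apply Lemma \ref{SLOPE} to each sample path. Its first claim and Gronwall's lemma give $|h|\le Cb\ell\ve$. Its second claim therefore applies with $\delta^2=Cb\ell\ve=C\ell^7\ve^2$. Since $S'$ has mean zero,
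\begin{align*}
|A_s'(2\s+ix)|&=\Big|\fint S'(\s-ir)\big(h(s,x+r)-h(s,x)\big)dr\Big|\\
&\le C\delta\int_0^\pi\frac{r(1+\log_+(1/r))}{r^2+\s^2}dr\le C\delta\ell^2.
\end{align*}
Thus $\|\psi_s'\|_{2\s}\le C\ell^{11/2}\ve$. Now \eqref{CLOSE} follows from \eqref{KB} and the identity
$$
\psi'(\xi)=\psi'(\xi+2\s)-L\psi(\xi)-L\psi(\xi+\s).
$$

For small $c$, \eqref{AB} and \eqref{CLOSE} give $\|\psi_s\|_\s\le b/2$ and $\|\psi_s'\|_y\le b(y)/2$, up to and including time $s_*$. By right-continuity, $s_*=\tau_T$.

For $y\in[\s,1]$, Lemma \ref{MART} and \eqref{AB} give $\|\psi_s\|_y\le C(\ell\sqrt c\,\kappa(y)+\ell^{13}c/\s^2)$. For $y\in[y_0,\s]$, integration of $b(y)$ gives $\|\psi_s\|_y\le\|\psi_s\|_\s+\ell^6\sqrt c\log(\s/y)$. The three estimates now follow from the maximum principle and the identities
$$
\cT_t-\tau_t=\psi_s(\infty),\qquad\hat\Phi_t(z)=ze^{\psi_s-\psi_s(\infty)},\qquad\hat\Phi_t'(z)=(1+\psi_s')e^{\psi_s-\psi_s(\infty)}.
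$$
\end{proof}

\section{Fluctuation scaling limit}\label{FL}
\begin{proof}[Proof of Theorem \ref{FLUCT}]
With probability tending to $1$, we have $s_*=\tau_T$ and, by \eqref{AB}, $\|A_s\|_\s\le C\sqrt c/\ell$. For fixed $y>0$ we also have $\|\psi_s\|_y^2=o(\sqrt c)$. So, uniformly in time and on $|z|=e^y$,
$$
\cT_t-\tau_t=M_s(\infty)+o(\sqrt c),\qquad\hat\Phi_t(z)-z=z\big(M_s(\xi)-M_s(\infty)\big)+o(\sqrt c).
$$
Write $M_s=\sum_{k\ge0}M^k_se^{-k\xi}$. Then
$$
dM^k_s=-(q(k)+\z e^{-\s k})M^k_sds+dZ^k_s,
$$
where $Z^k$ is the compensated sum of the $k$th coefficients of the jumps, stopped at $s_*$. By \eqref{H2}, for any $y\in[\s,1]$, these coefficients are $(2-1_{\{k=0\}})c_se^{ik\th}+O(bce^{ky}/y)$. The rates are $c_s^{-1}(1+O(b))$.

Consider the real martingales $c^{-1/2}Z^0$ and $c^{-1/2}\re Z^k$, $c^{-1/2}\im Z^k$ for $k\ge1$. Their jumps and mixed brackets tend to $0$. Their brackets tend to $\int_0^se^{-\a u}du$ for $k=0$, and to twice this for $k\ge1$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, any finite number of them converge jointly to independent continuous Gaussian martingales with these brackets.

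The damping coefficient tends to $\z+(1-\z)k$, and $e^{-\a s}ds=e^{-(2\a+\eta)\tau_t}dt$. So, in the time $t$, the processes $c^{-1/2}M^0$ and $c^{-1/2}M^{k+1}$ converge jointly to $\Gamma^{\rm cap}$ and $\Gamma(k)$.

Finally, the damping coefficients are bounded below, so integration by parts gives $\sup_s|M_s^k|\le C\sup_s|Z_s^k|$. By Doob's inequality, this has $L^2$ norm at most $C\sqrt c\,e^{ky}/y$. Hence the tails of the series for $c^{-1/2}M$ are uniformly small on $\{\re\xi\ge2y\}$, for each fixed $y$. This proves convergence in $\cH\times\R$.
\end{proof}

\section{Lower bound for the capacity error}\label{LOW}
In this section and the next, all processes are stopped at
$$
t_1=T\wedge\inf\{t:\cT_t>\tau_T+1\},
$$
and all states considered have $\cT\le\tau_T+1$. Random terms $o(\cdot)$ are meant in probability, uniformly in $t$.

Assume the hypotheses of Theorem \ref{LOWER}. Call a particle attached at $\th$ \emph{regular} if $|w_\s(\th)|\le1$. Regular particles have capacity $\asymp c$ and rate $\asymp1/c$. Let $\mathcal B_t$ be the total capacity of the other particles. Set $\rho=2\s+K\sqrt c$, with $K$ a sufficiently large constant, and $\ve_*=\sqrt c/\rho$. Then $\ve_*^2\asymp\min\{1,c/\s^2\}$ and $\sqrt c=o(\ve_*^2)$. Put
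$$
\Upsilon(x)=\sqrt{1+x^2}-1,\qquad Y=\fint\Upsilon(w_\s),\qquad\Xi=\mathcal B_{t_1}+\int_0^{t_1}Y_tdt.
$$
We show first that the capacity error controls $\Xi$, and then that the noise keeps $\Xi$ from being small.

\begin{lemma}\label{GAP}
On $\{\cT_T\le\tau_T+1\}$, we have $\Xi\le C\sup_{t\le T}|\cT_t-\tau_t|+o(\ve_*^2)$.
\end{lemma}
\begin{proof}
Take $R=1$ if $\s\ge\sqrt c\,\ell^{13}$, and $R=\ell^{3/4}$ otherwise. Then
\begin{equation}\label{WILD}
\fint|w_\s|1_{\{|w_\s|>R\}}=o(\ve_*^2),\qquad ce^{|\a|R}=o(\ve_*^4).
\end{equation}
Indeed, in the first case the integral vanishes with high probability by Theorem \ref{DISK}. In the second case $\ve_*^2\ge\ell^{-26}/C$, while \eqref{MAK} bounds the integral by $C_j\ell^{3/4-j/2}$ for every $j$.

Define $\varpi(x)=1$ for $|x|\le1$, $\varpi(x)=1-\vartheta$ for $1<|x|\le R$, and $\varpi(x)=0$ otherwise. Since $\z\ne0$, we can fix $\vartheta=\vartheta(\z)\in(0,1)$ such that
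$$
e^{-\z x}\varpi(x)\ge1-\z x+\vartheta\Upsilon(x)\qquad\text{for }|x|\le R.
$$
Let $\cT^*_t$ be the sum of the particle capacities, weighted by $\varpi(w_\s(\th))$. Then $\cT^*\le\cT-\vartheta\mathcal B$. By \eqref{WILD} and $\fint w_\s=0$, the drift of $\cT^*$ is at least $e^{-\z\cT}(1+\vartheta Y)-o(\ve_*^2)$. Its martingale part has variance at most $Cce^{|\a|R}\,\E\cT^*_{t_1}=o(\ve_*^4)$. Hence
$$
\Xi/C\le\cT_T-\int_0^Te^{-\z\cT_t}dt+o(\ve_*^2).
$$
The claim follows because $\tau_T=\int_0^Te^{-\z\tau_t}dt$.
\end{proof}

\begin{lemma}\label{NOISE}
On $\{\cT_T\le\tau_T+1\}$, we have $\Xi\ge\ve_*^2/C-o(\ve_*^2)$.
\end{lemma}
\begin{proof}
We follow the functional $J=\<1-\cos w\>_\rho$. Put $\omega=\min\{1,P_\rho|w_\s|\}$. By Jensen's inequality, $\fint\omega^2\le CY$. Since $\rho\ge2\s$, the Poisson formula and \eqref{D2} give
$$
\min\{1,|w|\}+\rho|\nabla w|\le C\omega(x)
$$
at all points with real part at least $\rho$ which lie within distance $\rho$ of $\rho+ix$. In particular $0\le J\le CY$.

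Let $X=\cS\mu$ for a real measure $\mu$, and put $\nu=\re X$. Integrating by parts in $x$ and using \eqref{DX}, the first variation of $J$ is
$$
J'[\mu]:=\<\sin w\,\cD_Xw\>_\rho=\big\<(\nu\pd_yw+\pd_y\nu+\nu-\nu(\infty))\sin w-(1-\cos w)\pd_y\nu\big\>_\rho.
$$
Therefore
\begin{equation}\label{JV}
|J'[\mu]|\le\frac C\rho\fint\omega\,P_\rho|\mu|,\qquad|J'[1]|\le\frac{CY}\rho.
\end{equation}
Integrate the first bound along the Loewner--Kufarev chain \eqref{P3}. This shows that a particle of any capacity $c'$ changes $J$ by at most $Cc'/\rho$.

Now add a regular particle at $\th$, of capacity $c'\asymp c$. On the line $y=\rho$, write $\Delta=\tilde w-w$ and $v=\re(\chi-c'+\log(1+\chi'))$. Lemma \ref{JUMP}, its proof and \eqref{P1} give $|\Delta|+|v|\le Cc/(\rho d_\th)$ and
$$
\sin\Delta=c'\cD_{S_\th}w+O\Big(\frac{c^{3/2}}{\rho d_\th^2}\Big),\qquad\Delta=v+O\Big(\frac{c\,\omega}{\rho d_\th}\Big).
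$$
For $|x-\th|\le\rho/2$ we have $v=c'\re(S_\th'+S_\th-1)+O(c^{3/2}/\rho^3)$. So $c'/(2\rho^2)\le|v|\le1$ there, if $K$ is large. Using $\cos w-\cos\tilde w=\sin w\sin\Delta+\cos w(1-\cos\Delta)$ and \eqref{DINT}, we see that the change in $J$ is at least
$$
c'\<\sin w\,\cD_{S_\th}w\>_\rho+\frac{c^2}{C\rho^3}-\frac{Cc^{3/2}}{\rho^2}P_\rho\omega(\th).
$$

Multiply by the rate and average over the regular angles, whose proportion is at least $1-CY$. The first term contributes $e^{-\z\cT}J'[\mu]$, with $\mu=m1_{\{|w_\s|\le1\}}$. Since $P_\rho|\mu-1|\le C\omega$, this is $O(Y/\rho)$ by \eqref{JV}. So regular particles give $\rho J$ a drift of at least
$$
\ve_*^2/C-CY-C\ve_*\sqrt Y\ge\ve_*^2/C'-C'Y.
$$
The associated martingale has variance $O(c)=o(\ve_*^4)$. Hence, for all $t\le T$,
$$
CY_t\ge\rho J_t\ge t\ve_*^2/C-C\Xi-o(\ve_*^2).
$$
Integration over $t\in[0,T]$ proves the lemma.
\end{proof}

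Theorem \ref{LOWER} follows on combining Lemmas \ref{GAP} and \ref{NOISE}.

\section{Bulk scaling limit at the threshold}\label{THR}
We prove Theorem \ref{SHARP}. Necessity follows from Theorem \ref{LOWER}, applied along a subsequence on which $\s/\sqrt c$ is bounded. For sufficiency, let $\ve=\sqrt c/\s\to0$. In view of Theorem \ref{DISK}, we may assume that $\s\to0$.

\subsection{Reduction to an averaged estimate}
\begin{lemma}\label{RED}
Let $0\le\a\le1$. The disk limit holds provided that, for each $T<t_\z$,
\begin{equation}\label{AVG}
\E\int_0^{t_1}\fint|m_t-1|\,d\th\,dt\to0.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{D2}, every particle has capacity $c'\le Cc/\s\le C\sqrt c$. Write $G_t(\xi)-\xi=\cT_t+\sum_{k\ge1}g_t^ke^{-k\xi}$. This function has non-negative real part, so $|g^k_t|\le2\cT_t$.

On the line $y=1$, the jump of $G$ is $c'G'S_\th+O(c'^{3/2})$. The martingale part of $G$ thus has variance $O(\sqrt c)$, and the drift is $e^{-\z\cT}G'\cS m+O(c^{1/4}\bar m)$. Taking Fourier coefficients and using \eqref{AVG}, we obtain
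$$
\cT_t=\int_0^te^{-\z\cT_u}du+o(1),\qquad g_t^k=-k\int_0^te^{-\z\cT_u}g_u^kdu+o(1).
$$
By Gronwall's lemma, $\cT_t-\tau_t$ and each $g_t^k$ are $o(1)$, and $\PP(t_1=T)\to1$. The bound $|g_t^k|\le2\cT_t$ controls the tail of the series.
\end{proof}

For $\z=0$ we have $m=1$, so there is nothing more to prove. Put $\Theta(x)=e^x-1-x\ge0$, and note that
\begin{equation}\label{TH}
\Theta(x)\ge|x|-1,\qquad|x|+|e^x-1|\le C\big(\Theta(x)^{1/2}+\Theta(x)\big).
\end{equation}
Since $\bar m-1=\fint\Theta(-\z w_\s)$, condition \eqref{AVG} follows from
\begin{equation}\label{AVG2}
\E\int_0^{t_1}(\bar m_t-1)dt\to0.
\end{equation}

\subsection{Estimate for a Hardy norm}
\begin{proposition}\label{HARDY}
Let $0\le\a\le1$ and $0<\z\le1/2$. Fix $Q\ge1$, and set $p=Q/\s$ and $R(\phi)=p^{-1}\log\fint|\phi(e^{ix})|^pdx$. Then, uniformly in the state and with $C$ independent of $Q$,
$$
\cL R\le\big(1+CQ^{-1/2}+o(1)\big)e^{-\z\cT}.
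$$
\end{proposition}

By Jensen's inequality $R\ge\cT$, with equality at time $0$. So Dynkin's formula for $R-\cT$ bounds the expectation in \eqref{AVG2} by $CQ^{-1/2}+o(1)$. Since $Q$ is arbitrary, the proposition proves case (a).

\begin{proof}
Let $h=\re G$, with boundary values $h_0$, so that $h(\xi)=y+P_yh_0(x)$. Set
$$
V=e^{ph},\qquad U(\xi)=P_y(e^{ph_0})(x),\qquad I=\fint e^{ph_0}=e^{pR}.
$$
Add a particle of capacity $c'$ at $\th$, and write $\xi(u)=\log F_{c',\th}(e^{iu})$. By the mean value property, $\fint U(\xi(u))du=I$ and $\fint\re\xi(u)du=c'$. So $I$ changes by
$$
\Delta I=\fint(V-U)(\xi(u))du.
$$
Call a point $\xi=\xi(u)=y+ix$ \emph{active} if $V(\xi)>U(\xi)$. An active point has $y>0$, so it corresponds to a point of the particle. Hence $|\xi-i\th|\le C\sqrt{c'}$, modulo $2\pi i$.

Fix an active point and put $D=h_0-h(\xi)$, so that $P_yD(x)=-y$. For $r\ge y$, the kernel of $P_y$ is at least $y/r$ times that of $P_r$. Therefore
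\begin{equation}\label{K0}
0<1-\frac{U(\xi)}{V(\xi)}=py-P_y\Theta(pD)(x)\le py-\frac yrP_r\Theta(pD)(x).
\end{equation}
Now $G'-1=(\cS D)'$, so $P_r|D|(x)\ge r|G'(r+ix)-1|$ by \eqref{SB}. With \eqref{TH}, this gives
\begin{equation}\label{K1}
0<(V-U)(\xi)\le pyV(\xi)B,\qquad B=1-|G'(r+ix)-1|+\frac1{pr}.
\end{equation}
Also $\Theta(pP_rD(x))\le pr$, by \eqref{K0} and Jensen's inequality, where $P_rD(x)=h(r+ix)-r-h(\xi)$. It follows that
\begin{equation}\label{K2}
h(\xi)\le h(r+ix)+1/p,\qquad\text{and}\qquad V(\xi)\le e^{C\sqrt{pr}}U(r+ix)\ \text{ if }pr\le1.
\end{equation}

Let $\gamma=|G'(\s+i\th)|$. Then $|\phi'(e^{\s+i\th})|=\gamma e^{h(\s+i\th)-\s}\ge\gamma$, so $c'\le c/(\gamma\wedge1)$. Choose
$$
r=\s\max\{1,(Q\gamma)^{-1/2}\}.
$$
Then $\sqrt{c'}\le\ve\sqrt Q\,r=o(r)$. By \eqref{D1}, $|G'(r+ix)|\le(1+o(1))\gamma r/\s$. Since $B\le\min\{1,|G'(r+ix)|\}+1/(pr)$ and $0<\z\le1/2$, we get
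\begin{equation}\label{BB}
\gamma^{-\z}B\le\begin{cases}3Q^{-1/2},&\gamma\le1/Q,\\1+Q^{-1/2}+o(1),&\gamma>1/Q.\end{cases}
\end{equation}
Moreover $B>0$ forces $\gamma\le4$. By \eqref{K2} and \eqref{D1},
\begin{equation}\label{HH}
h(\xi)\le h(\s+i\th)+1/p+C\gamma r^2/\s.
\end{equation}
The last two terms are $O(\s)$ in all cases, and $O(1/p)$ if $\gamma\le1/Q$. In particular $c'\lambda(\th,\phi)\le(1+o(1))\gamma^{-\z}V(\xi)^{-\z/p}$. So, by \eqref{K1},
\begin{equation}\label{LI}
\lambda(\th,\phi)\Delta I\le(1+o(1))\,p\sup_{\xi\text{ active}}\gamma^{-\z}B\,V(\xi)^{1-\z/p},
\end{equation}
where an empty supremum is $0$.

It remains to bound $V$ at active points. If $\gamma\ge Q^{-3}$, put $r_1=\sqrt\ve\,\s$. Then $\sqrt{c'}=o(r_1)$ and $pr_1=o(1)$. So \eqref{K2} and Harnack's inequality give
$$
V(\xi)\le(1+o(1))U(r_1+i\th).
$$
If $\gamma<Q^{-3}$, then \eqref{D1} gives $|h(\s+i\th)-h(1/p+i\th)|\le\gamma\int_{1/p}^\s(\s/y)^3dy\le1/p$. So \eqref{HH} and Jensen's inequality give
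$$
V(\xi)\le CV(1/p+i\th)\le CU(1/p+i\th).
$$
Insert these bounds and \eqref{BB} into \eqref{LI}, and average over $\th$. As $\<U\>_y=I$ for every $y$, concavity gives $\cL I\le(1+CQ^{-1/2}+o(1))pI^{1-\z/p}$. Finally, $\cL R\le\cL I/(pI)$ and $I^{-\z/p}=e^{-\z R}\le e^{-\z\cT}$.
\end{proof}

\subsection{Estimate for an area integral}
Let $\a=0$, so that all particles have capacity $c$. Fix $a$ with $a\z>0$, and let $\rho\le\s$ with $\sqrt c/\rho\to0$. Set
$$
f=e^{-aw},\qquad I=\int_\rho^\infty e^{2(y-\rho)}\<f-1\>_ydy,\qquad\cE=e^{-a\cT}I,\qquad\mathcal M=\<e^{-(a+\z)w}\>_\rho.
$$
Since $\<w\>_y=0$ and $w=O(e^{-2y})$ for $y\ge1$, we have $0\le\<f-1\>_y=O(e^{-4y})$ there. So $\cE$ is finite and non-negative, and it vanishes at time $0$. Constants may now depend on $a$.

\begin{proposition}\label{AREA}
There is a harmonic function $\nu$, of mean $\bar m$, with $\nu=(1+O(\sqrt c/\rho))P_ym$ for $y\ge\rho$, such that
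\begin{equation}\label{AE}
e^{(a+\z)\cT+ac}\cL\cE=\frac a2\<\nu(f-1)\>_\rho-\frac{a+2}4\int_\rho^\infty(e^{2(y-\rho)}-1)\<\nu\Delta f\>_ydy+O\Big(\frac{c\mathcal M}{\rho^2}\Big).
\end{equation}
Here $\Delta$ is the Laplacian.
\end{proposition}
\begin{proof}
Put $X=c^{-1}\fint m(\th)\chi_c(\cdot-i\th)d\th$ and $\nu=\re X$. The stated properties of $\nu$ follow from \eqref{P1}. Means of subharmonic functions decrease in $y$, so H\"older's inequality gives
\begin{equation}\label{HOL}
\fint f(y+ix)m(x+r)dx\le\mathcal M\qquad(y\ge\rho,\ r\in\R).
\end{equation}

Add a particle at $\th$, and let $\tilde f=e^{-a\tilde w}$. For $\rho\le y\le1$, Lemma \ref{JUMP} gives
$$
\tilde f-f=-af\cD_\chi w+O\big(fc^2/(yd_\th)^2\big).
$$
The harmonic function $\tilde w-w$ has no Fourier modes $0,\pm1$, and $\tilde w-w-\cD_\chi w$ has mean zero. By Lemma \ref{JUMP} at $y=1/2$, they are respectively $O(ce^{-2y})$ and $O(c^2e^{-y})$ for $y\ge1$. As $f-1=O(e^{-2y})$, it follows that $\<\tilde f-f+af\cD_\chi w\>_y=O(c^2e^{-3y})$ for $y\ge1$. Integrate these bounds against the rate $c^{-1}e^{-\z\cT}m(\th)$, using \eqref{DINT}, \eqref{HOL} and its consequence $\bar mI\le C\mathcal M$. The left side of \eqref{AE} becomes
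$$
\int_\rho^\infty e^{2(y-\rho)}\<-af\cD_Xw\>_ydy-a\bar mI+O(c\mathcal M/\rho^2).
$$

Set $\varphi(y)=\<\nu(f-1)\>_y$ and $Z(y)=\<\nu\pd_yf-(f-1)\pd_y\nu\>_y$. Both are $O(e^{-3y})$ as $y\to\infty$, and $Z'=\<\nu\Delta f\>_y$. By \eqref{DX} and $\pd_x\im X=\pd_y\nu$,
\begin{align*}
\<-af\cD_Xw\>_y&=Z-a\<(f-1)(\pd_y\nu+\nu-\bar m)\>_y\\
&=\tfrac{a+2}2Z-\tfrac a2(\varphi'+2\varphi)+a\bar m\<f-1\>_y.
\end{align*}
Multiply by $e^{2(y-\rho)}$ and integrate by parts to obtain \eqref{AE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{SHARP} in case {\rm(b)}]
Suppose first that $\z<0$. Take $a=-2$ and $\rho=\s/2$, and set $\mathcal W=\fint e^{(2-\z)w_\s}\ge1$. By \eqref{D2}, $\mathcal M\le C\mathcal W$. The symmetry of $P_\rho$ and Jensen's inequality give $\<fP_\rho m\>_\rho\ge\fint me^{2w_\s}=\mathcal W$. By convexity, $\bar m-1\le(\mathcal W-1)|\z|/(2+|\z|)$. So the right side of \eqref{AE} is at most
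$$
-\frac2{2+|\z|}(\mathcal W-1)+C\ve\mathcal W.
$$
Dynkin's formula gives $\E\int_0^{t_1}(\mathcal W-1)dt\le C\ve$, and \eqref{AVG2} follows.

Now suppose that $0<\z<1$. Take
$$
a=4/(1-\z),\qquad\vartheta=\sqrt\ve,\qquad\rho=\vartheta\s,
$$
so that $\sqrt c/\rho=\vartheta$. Put $w^+=P_\s w$, $v=-aw-\z w^+$ and $\mathcal W=\<e^v\>_\rho\ge1$. By \eqref{D3}, $\mathcal M\le C\vartheta^{-\z}\mathcal W$.

Consider the first term of \eqref{AE}. For $|r|\le\s$, \eqref{D2} gives
$$
m(x+r)\le\big(1+C(|r|+\rho)/\s\big)e^{-\z w^+(\rho+ix)}.
$$
The kernel of $P_\rho$ gives mass $O(\vartheta)$ to $\{|r|>\s\}$, where we use \eqref{HOL}. Hence $\<\nu f\>_\rho\le(1+C\vartheta\log(1/\vartheta))\mathcal W+C\vartheta\mathcal M$, and so
\begin{equation}\label{T1}
\<\nu(f-1)\>_\rho\le\mathcal W-1+C\vartheta^{1-\z}\mathcal W.
\end{equation}

For the second term, note that $\Delta f\ge0$, that $e^{2(y-\rho)}-1\ge2(y-\rho)$, and that $P_ym\ge e^{-\z w^+}$ by Jensen's inequality. Also
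$$
e^{-\z w^+}\Delta f=e^v|\nabla v+\z\nabla w^+|^2\ge\Delta e^v+2\z\nabla e^v\cdot\nabla w^+.
$$
Integration by parts gives
$$
\int_\rho^\infty(y-\rho)\<e^{-\z w^+}\Delta f\>_ydy\ge\mathcal W-1-2\z\int_\rho^\infty\<e^v\pd_yw^+\>_ydy.
$$
By \eqref{KER} and symmetrization, on each line $\re\xi=y$ and for each $u\ge0$,
$$
-\<e^v\pd_yP_uv\>_y=\frac12\fint\!\int_\R k_u(r)\big(e^{v(\xi+ir)}-e^{v(\xi)}\big)\big(v(\xi+ir)-v(\xi)\big)dr\,dx.
$$
The product of the last two factors is non-negative, and $|k_u|\le k_0$. Therefore $|\<e^v\pd_yP_uv\>_y|\le-\pd_y\<e^v\>_y$. On inverting $v=-(a+\z P_\s)w$ we find $w^+=-\sum_{j\ge1}a^{-j}(-\z)^{j-1}P_{j\s}v$. We conclude that
\begin{equation}\label{T2}
\int_\rho^\infty(y-\rho)\<\nu\Delta f\>_ydy\ge(1-C\vartheta)\Big(1-\frac{2\z}{a-\z}\Big)(\mathcal W-1).
\end{equation}

By \eqref{T1} and \eqref{T2}, the right side of \eqref{AE} is at most
$$
-\Big(1-\frac{\z(a+2)}{a-\z}\Big)(\mathcal W-1)+C\vartheta^{1-\z}\mathcal W.
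$$
The coefficient in brackets is positive because $a(1-\z)>3\z$. So Dynkin's formula gives $\E\int_0^{t_1}(\mathcal W-1)dt\le C\vartheta^{1-\z}$. Now $\mathcal W-1=\<\Theta(v)\>_\rho$ and $\fint|w_\s|\le\<|w|\>_\rho\le\<|v|\>_\rho/(a-\z)$. Hence, by \eqref{TH},
$$
\E\int_0^{t_1}\fint|w_\s|\,dt\le C\vartheta^{(1-\z)/2},\qquad\E\int_0^{t_1}\fint m^{1+a/\z}dt\le\E\int_0^{t_1}\mathcal M\,dt\le C\vartheta^{-\z}.
$$
For any $K\ge1$, considering the cases $m\le K$ and $m>K$ gives $|m-1|\le K|w_\s|+K^{-a/\z}m^{1+a/\z}$. With $K=\vartheta^{-(1-\z)/4}$, the expectation in \eqref{AVG} is at most $C(\vartheta^{(1-\z)/4}+\vartheta^{1/\z-\z})$, which tends to $0$.
\end{proof}

\section{Appendix}
\subsection{Particle estimates}
We quote the following facts from \cite[Section 7.1, in particular Lemma 7.1 and Proposition 7.3]{NST}. For $c\le1/C$, the particle $P^{(c)}$ lies within distance $C\sqrt c$ of $1$. The function $u_c(x)=\log|F_c(e^{ix})|\ge0$ has mean $c$ and vanishes for $C\sqrt c\le|x|\le\pi$. Since $\chi_c=\cS u_c$, it follows that, for $y\ge C\sqrt c$,
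\begin{equation}\label{P1}
\begin{gathered}
|\chi_c|\le Cc/d,\qquad|\chi_c'|\le Cc/d^2,\qquad|\chi_c-cS|+d\,|\chi_c'-cS'|\le Cc^{3/2}/d^2,\\
\re\chi_c=\big(1+O(\sqrt c/d)\big)\,c\re S.
\end{gathered}
\end{equation}
Because the particles are nested, we also have, for $c_1,c_2\le c$ and $y\ge C\sqrt c$,
\begin{equation}\label{P2}
|(\chi_{c_1}-c_1S)-(\chi_{c_2}-c_2S)|\le C\sqrt c\,|c_1-c_2|/d^2.
\end{equation}
Finally, the family is a Loewner--Kufarev chain. That is, there are probability measures $\mu_u$ such that, for all $c>0$,
\begin{equation}\label{P3}
F_c(z)=z+\int_0^czF_u'(z)\int\frac{z+e^{i\th}}{z-e^{i\th}}\mu_u(d\th)\,du.
\end{equation}

\subsection{Distortion estimates}
These are classical; see \cite{Pom1,Pom2}. For every state, $G$ is univalent on $\{y>0\}$, so Koebe's inequality gives $|yG''/G'+1|\le2$. Hence, for $y_1\le y_2$,
\begin{equation}\label{D1}
\Big|\frac{G''}{G'}\Big|\le\frac3y,\qquad\Big(\frac{y_1}{y_2}\Big)^3\le\frac{|G'(y_2+ix)|}{|G'(y_1+ix)|}\le\frac{y_2}{y_1}.
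\end{equation}
The distortion theorems for univalent maps of $D_0$ give
\begin{equation}\label{D2}
e^{|w|}\le(1-e^{-2y})^{-1},\qquad|\nabla w|\le C/(e^{2y}-1),\qquad|\nabla^2w|\le C/y^2.
\end{equation}
We have $1\le|\phi(z)/z|\le4e^\cT$. So \eqref{D1} also gives, when $\cT\le\tau_T+1$ and $y_1\le y_2$,
\begin{equation}\label{D3}
e^{w(y_2+ix)}\le C(y_2/y_1)e^{w(y_1+ix)}.
\end{equation}
Makarov's moment inequality for Bloch functions \cite[Theorem 8.9]{Pom2} gives, for $j\in\N$,
\begin{equation}\label{MAK}
\fint w_\s^{2j}\le C_j(\log(2/\s))^j.
\end{equation}

\subsection{Multiplier estimates}
For a convolution operator, $\|\cdot\|$ denotes the total variation of its kernel.

\begin{lemma}\label{OP}
Let $\z\le1$ and $0<s\le\tau_T$. Then $\|E_s\|\le C$ and $\|LE_s\|\le C/s$. If $\z<1$, then $\|\pd_xE_s\|\le C/s$. If $\z=1$, then $\|\pd_xE_s\|\le C/s+C/\sqrt{\s s}$, and $\s\|f''\|_\s\le C\|Lf\|_{\s/2}$ for periodic holomorphic $f$ bounded at $\infty$.
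\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality and Plancherel's identity, a symbol in $H^1(\R)$ has a kernel whose $L^1$ norm is at most $C$ times its $H^1$ norm. Dilating the symbol does not change this $L^1$ norm. We have $|kq'(k)|\le Cq(k)$ and
\begin{equation}\label{QS}
q(k)\asymp|k|\quad(\z<1),\qquad q(k)\asymp|k|\min\{1,\s|k|\}\quad(\z=1).
\end{equation}
Choose $k_*>0$ with $sq(k_*)=1$, and put $g(r)=sq(rk_*)$. Then
$$
\min\{|r|,r^2\}/C\le g(r)\le C\max\{|r|,r^2\},\qquad|g'(r)|\le C(1+|r|).
$$
So $e^{-g}$, $ge^{-g}$ and $re^{-g}$ are bounded in $H^1$, uniformly in $s$ and $\s$. Hence $\|e^{-sL}\|\le C$, $\|Le^{-sL}\|\le C/s$ and $\|\pd_xe^{-sL}\|\le Ck_*$. The bounds for $E_s$ follow from \eqref{QS} and $\|e^{-s\z P_\s}\|\le e^{s|\z|}$. For the last claim, the relevant symbol is $r/(2\sinh(r/2))$ with $r=\s k$, and this lies in $H^1$.
\end{proof}

\end{document}
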